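# A short proof of the Lin–Sun–Wang theorem on flexible exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Sun and Wang determined the flexible exponent of every closed orientable non-geometric 3-manifold. The hard step is to construct self-maps with Lipschitz constant $O(n)$ and degree of order $n^2$. We obtain such maps from one piecewise affine formula, by first collapsing a handlebody to a graph. We also shorten the upper bound. The argument extends to higher dimensions.

## 1. Introduction

All closed manifolds below are connected and oriented. The *flexible exponent* $\alpha(M)$ of a closed Riemannian manifold $M$ is the infimum of the $\alpha\ge 0$ for which there is a constant $C$ with
$$|\deg f|\le C\operatorname{Lip}(f)^\alpha\quad\text{for all Lipschitz maps } f:M\to M .$$
It does not depend on the metric.

The invariant was introduced by Duan, Lin, Wang, Wang and Wei [DLWWW], following work of Berdnikov, Guth and Manin [BGM]. It is computed in [DLWWW] for 3-manifolds carrying one of Thurston's geometries. The remaining 3-manifolds were treated in [LSW].

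**Theorem** (Lin–Sun–Wang [LSW, Theorem 1.2]). *Let $M$ be a closed orientable non-geometric 3-manifold.*

1. *If $M$ is a nontrivial connected sum and each prime factor has geometry $S^3$ or $S^2\times\mathbb E^1$, then $\alpha(M)=2$.*
2. *Otherwise $\alpha(M)=0$.*

Part (2) is immediate from a 1993 theorem of S. Wang, both in [LSW] and here. The work lies in part (1), for which [LSW] gives the only proof we know of.

**The earlier proof.** Write $N_k=\#^k(S^2\times S^1)$. Lin, Sun and Wang pack about $n^2$ thin handlebodies into $N_k$ and alter the identity map by reflecting each one onto its complement. Each reflection must fix the boundary of its own handlebody. So each is conjugated from a standard reflection by ambient homeomorphisms, whose distortion must be controlled uniformly. This takes a special metric, two families of flows, a Gronwall estimate, and a radial stretching of a Y-shaped solid [LSW, §5]. A further equivariant construction handles spherical summands [LSW, §4].

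**What is new.** We keep their idea of inserting $n^2$ thin handlebodies, but we alter a *collapse map* instead of the identity. After the collapse, all the thin handlebodies have the same boundary values, for every $n$. One fixed map can therefore be inserted into all of them. This has three consequences.

- No ambient homeomorphisms have to be built or estimated. The only estimate in the lower bound is the differentiation of formula (1) below.
- The construction takes place directly in $M$, so no equivariance is needed. It applies to any $M$ that receives a map of nonzero degree from some $N_k$.
- It works in every dimension at least three (§5).

Our upper bound rests on Poincaré duality, as in [LSW]. It dispenses with their determinant estimates, Thom's realization theorem, and Wang's theorem that the maps in question induce isomorphisms on $\pi_1$.

We use no result of [LSW], and our proof of part (1) uses only textbook topology.

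## 2. The lower bound

In this section we work in the piecewise linear (PL) category; see [RS] for general position and regular neighbourhoods. A smooth triangulation of $M$, with its piecewise Euclidean path metric, is bi-Lipschitz to any Riemannian metric on $M$. So we may use that path metric.

### One formula

Fix $k\ge1$. Let $I=[0,1]$, and let $T$ be the circle obtained from $[-3,3]$ by identifying its endpoints. Take the disjoint intervals
$$I_j=\Big[\frac{2j}{2k},\frac{2j+1}{2k}\Big]\subset I,\qquad 0\le j<k .$$
In $I\times I\times T$, with coordinates $(x,y,t)$, put
$$W=\big(I\times I\times[-1,1]\big)\ \cup\ \bigcup_j\, (I\times I_j\times T),$$
$$U=\big(I\times I\times[-2,2]\big)\ \cup\ \bigcup_j\, (I_j\times I\times T).$$
Each is a block with $k$ disjoint rings passing through it, and hence an orientable handlebody of genus $k$. The rings of $W$ are separated in the $y$-direction, and those of $U$ in the $x$-direction.

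Let $R$ be the wedge of $k$ copies of the circle $T/[-2,2]$. Define $r_W:W\to R$ and $r_U:U\to R$ by the same rule: points with $|t|\le2$ go to the vertex, and a point $(x,y,t)$ of the $j$th ring goes to the point $t$ of the $j$th circle. Both maps are PL homotopy equivalences.

Let $\beta(t)$ equal $0$ for $|t|\le1$, equal $|t|-1$ for $1\le|t|\le2$, and equal $1$ for $|t|\ge2$. Given $n\ge1$, the maps
$$s_a:I\to I,\qquad s_a(x)=\frac{x+2a}{2n},\qquad a=0,\dots,n-1,$$
are injective and have disjoint images. For $0\le a,b<n$ and $(x,y,t)\in W$, define
$$e_{ab}(x,y,t)=\Big(\frac{s_a(x)+2j\beta(t)}{2k},\ s_b(y),\ t\Big).\tag{1}$$
Here $j$ is the index with $y\in I_j$. It exists whenever $|t|>1$. On the block of $W$ we have $\beta=0$, and the term $2j\beta(t)$ is read as $0$.

In words, we place $n^2$ thin copies of the block side by side. Then, while $|t|$ runs from $1$ to $2$, all copies of the $j$th ring slide sideways into the $j$th ring of $U$. The diagram shows two cross-sections for $k=n=2$. Letters label the four copies of $W$, and digits label their rings.

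```
      |t| = 1                    |t| = 2

   C1 D1                              C1 D1
   C0 D0                      C0 D0
   A1 B1                              A1 B1
   A0 B0                      A0 B0
   -I_0-   -I_1-              -I_0-   -I_1-
```

Tiling by rescaled copies is the classical way to get large degree with small Lipschitz constant [Gr]. The slide is the Eckmann–Hilton move from the proof that $\pi_2$ is abelian. The packing in [LSW] similarly keeps different legs of a graph in different planes.

**Lemma 1.** *The maps $e_{ab}$ are orientation-preserving PL embeddings $W\to U$ with pairwise disjoint images, and*
$$r_U\circ e_{ab}=r_W.\tag{2}$$
*On each affine piece, all partial derivatives of $e_{ab}^{-1}$ are at most $4kn$ in absolute value.*

*Proof.* The map $e_{ab}$ is continuous and piecewise affine, with Jacobian $1/(8kn^2)>0$. Write $e_{ab}(x,y,t)=(X,Y,t)$. We always have $X,Y\in I$, and $X\in I_j$ when $|t|\ge2$. So the image lies in $U$, and (2) holds.

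From $Y=s_b(y)$ we recover $b$ and $y$. From $y$ and $t$ we recover $2j\beta(t)$. Then $X$ determines $s_a(x)$, and hence $a$ and $x$. Thus the maps are injective and their images are disjoint. The inverse is given by
$$x=4knX-4nj\beta(t)-2a,\qquad y=2nY-2b .$$
Since $j<k$ is constant on each piece and $|\beta'|\le1$, the bound follows. ∎

### The maps

**Proposition 2.** *Let $M$ be a closed 3-manifold, and let $\varphi:N_k\to M$ have degree $D$. There is a constant $C$ such that for every $n\ge1$ there is a map $f_n:M\to M$ with*
$$\operatorname{Lip}(f_n)\le Cn,\qquad \deg f_n=1\pm Dn^2 .$$

*Proof.* **Step 1: two maps independent of $n$.** The manifold $N_k$ is the double of a genus $k$ handlebody. So write $N_k=W\cup W'$, where $W'$ is a second copy of $W$, glued to it by the identity of $\partial W$.

Since $r_W$ is a homotopy equivalence, $\varphi|_W$ is homotopic to $\gamma\circ r_W$ for some $\gamma:R\to M$. By general position, we may take $\gamma$ to be a PL embedding.

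A regular neighbourhood of $\gamma(R)$ is an orientable handlebody, made of a ball about the vertex and one handle along each circle. Identify it with $U$ by a PL homeomorphism, so that the block is the ball and the $j$th ring follows the $j$th circle in the same direction. The inclusion $U\subset M$ is then homotopic to $\gamma\circ r_U$.

Apply the homotopy extension property to $\mathrm{id}_M$ and to $\varphi$. We obtain a map $c:M\to M$ homotopic to the identity, and we may homotope $\varphi$, so that
$$c|_U=\gamma\circ r_U,\qquad \varphi|_W=\gamma\circ r_W .$$
We may take $c$ and $\varphi$ to be PL, because a map of compact polyhedra that is PL on a subpolyhedron is homotopic, relative to that subpolyhedron, to a PL map [Ze].

Let $g:W\to M$ be the restriction of $\varphi$ to the other half $W'$, regarded as a map on $W$. Then $g=\gamma\circ r_W$ on $\partial W$.

**Step 2: definition.** Set
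$$f_n=\begin{cases} g\circ e_{ab}^{-1}&\text{on } e_{ab}(W),\quad 0\le a,b<n,\\ c&\text{elsewhere.}\end{cases}$$
The sets $e_{ab}(W)\subset U$ are disjoint, and their frontiers in $M$ are the surfaces $e_{ab}(\partial W)$. By (2), on $\partial W$ we have
$$c\circ e_{ab}=\gamma\circ r_U\circ e_{ab}=\gamma\circ r_W=g .$$
So $f_n$ is a continuous PL map.

**Step 3: Lipschitz constant.** The maps $c$ and $g$ and the coordinates on $U\subset M$ are PL and independent of $n$. By Lemma 1, the derivative of $f_n$ on every affine piece therefore has norm at most $Cn$, with $C$ independent of $n$. As $M$ has a path metric, $\operatorname{Lip}(f_n)\le Cn$.

**Step 4: degree.** We count with signs the preimages of a generic point $q\in M\setminus\gamma(R)$.

Since $c(U)\subset\gamma(R)$, all of $c^{-1}(q)$ lies outside $U$, where $f_n=c$. These points contribute $\deg c=1$.

Since $\varphi(W)\subset\gamma(R)$, all of $\varphi^{-1}(q)$ lies in the interior of $W'$. Hence $g^{-1}(q)$ has signed count $\pm D$, and each of the $n^2$ sets $e_{ab}(W)$ contributes $\pm D$. The sign is the same for all of them, because every $e_{ab}$ preserves orientation. Thus $\deg f_n=1\pm Dn^2$. ∎

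## 3. The upper bound

**Proposition 3.** *Let $k\ge2$, and give $N=N_k$ any Riemannian metric. There is a constant $C$ such that $|\deg F|\le C\operatorname{Lip}(F)^2$ for every Lipschitz map $F:N\to N$.*

*Proof.* Fix smooth spheres $S_1,\dots,S_k$ forming a basis of $H_2(N;\mathbb Z)$, a nonzero class $u\in H^2(N;\mathbb Z)\cong\mathbb Z^k$, and a closed 2-form $\omega$ representing $u$.

Suppose $d=\deg F\ne0$. The image of $F_*$ in the free group $\pi_1N$ has finite index $i$, since otherwise $F$ would factor through a noncompact cover and have degree zero. By Schreier's formula, this image is free of rank $1+i(k-1)$. It is also generated by $k$ elements. As $k\ge2$, this forces $i=1$. So $F_*$ is surjective on $H_1(N;\mathbb Z)\cong\mathbb Z^k$, and hence bijective there.

Now
$$F_*\big(F^*u\frown[N]\big)=d\,\big(u\frown[N]\big)\quad\text{in }H_1(N;\mathbb Z).$$
Both $F_*$ and $\frown[N]$ are isomorphisms over $\mathbb Z$. Therefore $F^*u=dv$ for some nonzero *integral* class $v$. This class takes a nonzero integer value on some $S_j$. Integrating $\omega$ over the Lipschitz cycle $F|_{S_j}$ gives
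$$|d|\le\big|\langle F^*u,[S_j]\rangle\big|=\Big|\int_{S_j}F^*\omega\Big|\le\|\omega\|_\infty\operatorname{Area}(S_j)\operatorname{Lip}(F)^2 .$$
Take $C=\|\omega\|_\infty\max_j\operatorname{Area}(S_j)$. ∎

## 4. Proof of the Theorem

It is well known that the manifolds in part (1) are finitely covered by some $N_k$; compare [KN] and [LSW, Lemma 3.3]. We choose the cover so that all self-maps lift.

**Lemma 4.** *If $M$ is as in part (1), there is a finite cover $N_k\to M$ with $k\ge2$ such that every self-map of $M$ lifts to a self-map of $N_k$.*

*Proof.* Write $M=\#^m(S^2\times S^1)\,\#\,P_1\#\cdots\#P_l$, where $P_i=S^3/G_i$, $|G_i|\ge2$ and $m+l\ge2$. Let $\Gamma=G_1\times\dots\times G_l$, and let $K$ be the intersection of the kernels of all homomorphisms $\pi_1M\to\Gamma$.

There are finitely many such homomorphisms, so $K$ is normal of finite index $D$. Let $N\to M$ be the corresponding cover. By its definition, $K$ is mapped into itself by every endomorphism of $\pi_1M$. So every self-map of $M$ lifts to $N$. The natural homomorphism $\pi_1M\to\Gamma$ shows that $K$ meets each $G_i$ trivially.

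Cut $M$ along $m+l$ spheres into a punctured $S^3$ and the $l$ punctured manifolds $P_i$. The preimages of these spheres are $D(m+l)$ spheres, which cut $N$ into $D+\sum_iD/|G_i|$ punctured 3-spheres. Since $N$ is orientable, $N\cong N_k$, where $k$ is the first Betti number of the dual graph. Thus
$$k-1=D\Big(m+\sum_{i=1}^l\Big(1-\frac1{|G_i|}\Big)-1\Big).$$
There are at least two prime summands. Each contributes at least $1/2$ inside the bracket, with equality only for $\mathbb{RP}^3$. So $k\ge2$ unless $M=\mathbb{RP}^3\#\mathbb{RP}^3$. That manifold is excluded, since it has geometry $S^2\times\mathbb E^1$. ∎

**Proof of part (1).** Take the cover of Lemma 4, with the lifted metric. The covering map has degree $D\ne0$. Proposition 2 gives self-maps of $M$ with Lipschitz constant at most $Cn$ and degree at least $n^2-1$ in absolute value. Hence $\alpha(M)\ge2$.

Conversely, a Lipschitz map $f:M\to M$ lifts to $F:N_k\to N_k$ with $\deg F=\deg f$ and $\operatorname{Lip}(F)\le\operatorname{Lip}(f)$. Proposition 3 gives $|\deg f|\le C\operatorname{Lip}(f)^2$. Hence $\alpha(M)\le2$. ∎

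**Proof of part (2).** As in [LSW], we quote Wang's classification [Wa, Corollary 4.3], which by geometrization applies to all closed orientable 3-manifolds. For the form used here, see [SWWZ, Theorem 1.0 and the discussion after it].

> *If a closed orientable 3-manifold has a self-map of degree greater than $1$, then either it has geometry $\mathbb E^3$, Nil, Sol or $\mathbb H^2\times\mathbb E^1$, or each of its prime factors has geometry $S^3$ or $S^2\times\mathbb E^1$.*

A non-geometric $M$ that is not as in part (1) satisfies neither alternative. So every self-map $f$ has $(\deg f)^2=\deg(f\circ f)\le1$, and $\alpha(M)=0$. ∎

## 5. Higher dimensions

The following extension is not needed for the Theorem. To our knowledge it is new for $p\ge3$.

**Corollary 5.** *Let $p\ge2$. If a closed oriented smooth manifold $M$ is finitely covered by $\#^k(S^p\times S^1)$ with $k\ge2$, then $\alpha(M)=p$.*

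*Proof.* Replace $W$ and $U$ by their products with $I^{p-2}$. Extend (1) by applying one of the $n$ maps $s_a$ independently in each new coordinate. This gives $n^p$ embeddings with the properties in Lemma 1. The double of $W\times I^{p-2}$ is $\#^k(S^p\times S^1)$, and a regular neighbourhood of an embedded copy of $R$ in $M$ is $U\times I^{p-2}$. So the proof of Proposition 2 yields $Cn$-Lipschitz self-maps of degree $1\pm Dn^p$, where $D$ is the number of sheets. Hence $\alpha(M)\ge p$.

For the upper bound, define $K$ as in Lemma 4, with $\Gamma$ the symmetric group on the $D$ sheets. Every self-map of $M$ lifts to the corresponding finite cover $N$. Since $K$ lies in the kernel of the monodromy, $N$ covers $\#^k(S^p\times S^1)$. So $N$ is itself a connected sum of at least two copies of $S^p\times S^1$. The proof of Proposition 3, with $p$-spheres and a class $u\in H^p(N;\mathbb Z)$, gives $|\deg f|\le C\operatorname{Lip}(f)^p$. ∎

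## References

[BGM] A. Berdnikov, L. Guth, F. Manin, *Degrees of maps and multiscale geometry*, Forum Math. Pi 12 (2024), e2.

[DLWWW] J. R. Duan, J. F. Lin, S. C. Wang, Z. Z. Wang, D. Y. Wei, *Flexible exponent of geometric 3-manifolds, Legendrian maps of Seifert spaces*, preprint (2026), as cited in [LSW].

[Gr] M. Gromov, *Homotopical effects of dilatation*, J. Differential Geom. 13 (1978), 303–310.

[KN] D. Kotschick, C. Neofytidis, *On three-manifolds dominated by circle bundles*, Math. Z. 274 (2013), 21–32.

[LSW] J. Lin, H. Sun, Z. Wang, *Flexible exponents of non-geometric 3-manifolds*, arXiv:2604.23965 (2026).

[RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

[SWWZ] H. Sun, S. Wang, J. Wu, H. Zheng, *Self-mapping degrees of 3-manifolds*, Osaka J. Math. 49 (2012), 247–269; arXiv:0810.1801.

[Wa] S. C. Wang, *The $\pi_1$-injectivity of self-maps of nonzero degree on 3-manifolds*, Math. Ann. 297 (1993), 171–189.

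[Ze] E. C. Zeeman, *Relative simplicial approximation*, Proc. Cambridge Philos. Soc. 60 (1964), 39–43.
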